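\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\sgn}{{\rm sgn}}

\begin{document}
\title{Unbounded Fulde-Ferrell-Larkin-Ovchinnikov region in bilayers of tilted dipoles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show, in weak-coupling mean-field theory, that the Fulde-Ferrell-Larkin-Ovchinnikov (FFLO) region of a dilute dipolar bilayer can be made arbitrarily wide by tilting the dipoles. For a tilt $\theta$ and a spacing $\lambda$ with $\beta=\theta k_F\lambda/3\gg1$, pairing concentrates on two opposite patches of the Fermi circle. The upper critical field grows as $4\pi\beta T_c$, while the lower critical field and the distance of the tricritical point from $T_c$ are exponentially small in $\beta$. Far beyond the Clogston limit, a stripe state keeps the full zero-field condensation energy and is asymptotically the best of all periodic states. The cost is a very low $T_c$. For antiparallel dipoles a finite version of the effect occurs already at $k_F\lambda\approx0.72$, where the upper critical field is $5.55$ times the gap and the FFLO instability extends up to $T_c$.
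\end{abstract}
\maketitle

A two-component Fermi gas with unequal populations can remain superfluid by forming Cooper pairs with a finite momentum \cite{FF,LO}. This Fulde-Ferrell-Larkin-Ovchinnikov (FFLO) state usually occupies a small corner of the phase diagram. Let $2h$ be the difference of the chemical potentials, $T_c$ the transition temperature at $h=0$, and $\Delta_0=\pi e^{-\gamma}T_c\approx1.76T_c$ the BCS gap. For contact attraction in two dimensions the FFLO state lies between $h_{c1}\approx0.7\Delta_0$ and $h_{c2}=\Delta_0$, and below $T^*\approx0.56T_c$ \cite{Sh94,BR}. The region can be enlarged by flattening the Fermi surface \cite{Sh97} or by an attraction in an odd-parity channel \cite{Matsuo,Sh00,Zheng}. In superconductors with a special spin-orbit structure $T^*$ can reach $T_c$ \cite{Suh}.

Bilayers of fermionic dipoles \cite{Pikovski,Baranov} supply the odd-parity attraction naturally. For dipoles perpendicular to the layers, Lee, Matveenko, Wang, and Shlyapnikov \cite{Lee} combined $s$- and $p$-wave pairing and obtained $h_{c2}\approx1.12\Delta_0$ and $T^*\approx0.62T_c$ at $k_F\lambda=2.2$, where $\lambda$ is the interlayer spacing. They noted that a much larger effect would take the gas out of the dilute regime. Other studies of imbalanced bilayers addressed screening \cite{Mazloom}, the polaron limit \cite{Tiene}, and $s$-$p$ mixing by a boson-mediated force \cite{Midtgaard}. Tilted dipoles were shown to give mixed-parity pairing at equal densities \cite{Bruun}.

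In this letter we show that a tilt removes the limit on the FFLO region, although the gas stays dilute and its Fermi surface stays circular. At large $k_F\lambda$ the ratio $h_{c2}/T_c$ grows linearly without bound, $h_{c1}/T_c$ tends to zero, and $T^*$ tends to $T_c$. We use the known fact that a long-range attraction couples distant parts of the Fermi surface only weakly \cite{Varelogiannis,Yang}. The new point is that the tilt then confines the pairs to two independent patches, each of which is almost perfectly nested. The derivations are given in the Supplemental Material.

{\it Interlayer interaction and free energy:}
The layers are parallel to the $xy$ plane, and the dipole moments $d$ lie in the $xz$ plane at an angle $\theta$ to the $z$ axis. We put $\hbar=k_B=1$, $\nu=k_F\lambda$, and $r_*=md^2$. With $\boldsymbol\kappa={\bf k}-{\bf k}'$, the interlayer interaction is \cite{Bruun}
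\beq
V_{{\bf kk}'}=-2\pi d^2\kappa e^{-\kappa\lambda}\left(\cos\theta-i\frac{\kappa_x}{\kappa}\sin\theta\right)^2. \label{V}
\eeq
As in Ref.~\cite{Lee}, we use weak-coupling mean-field theory and omit the inlayer interaction. For $\sin^2\theta<1/3$ that interaction is repulsive in all directions.

We write ${\bf k}=k_F(\sin\phi,\cos\phi)$, so that $\phi$ is measured from the $y$ axis. Pairing is governed by the operator $\hat G$ on the Fermi circle with the kernel $-\rho V_{{\bf kk}'}$, where $\rho=m/2\pi$. Let $g$ be its largest eigenvalue and $\hat A=\hat G^{-1}-1/g$. An attractive channel with the transition temperature $T_{c,j}$ has the eigenvalue $A_j=\ln(T_c/T_{c,j})$.

For an order parameter $\Delta(\phi,{\bf R})$, the free energy density in units of $\rho$, measured from the normal state at the same $h$, is
\begin{align}
F={}&\av{\Delta^*\hat A\Delta}+\av{|\Delta|^2}\ln\frac{T}{T_c}\nonumber\\
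&+4\pi T\sum_{n\ge0}\av{\frac{|\Delta|^2}{2\omega_n}+\omega_n-\Lambda_n}. \label{F}
\end{align}
The brackets average over $\phi$ and the center-of-mass position ${\bf R}$, and $\omega_n=(2n+1)\pi T$. The quantity $\Lambda_n/v_F$ is the growth rate of the solutions of the linearized Gor'kov equations along a line in the direction $\phi$.

A pair momentum ${\bf Q}$ replaces $h$ by $u(\phi)=h-{\bf v}_F\cdot{\bf Q}/2$. The normal state is unstable if, for some ${\bf Q}$, the operator
\beq
\hat L=\hat A+\ln\frac{T}{T_c}+{\rm Re}\,\Psi\!\left(\frac12+\frac{iu}{2\pi T}\right)-\Psi\!\left(\frac12\right) \label{L}
\eeq
has a negative eigenvalue. Here $\Psi$ is the digamma function. We define $h_{c2}$ by this instability. A first-order transition could only enlarge the superfluid region.

Consider now $\nu\to\infty$ at fixed $k_Fr_*$ and fixed $\theta\nu$. After a phase factor is absorbed into $\Delta$, all partial waves combine into a Mathieu operator:
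\begin{gather}
\hat A=K(\hat H-e_0),\qquad \hat H=-\partial_\phi^2+\beta^2\sin^2\phi,\nonumber\\
K=\frac{3\pi}{k_Fr_*},\qquad \beta=\frac{\theta k_F\lambda}{3}, \label{M}
\end{gather}
where $e_0<e_1<\dots$ are the eigenvalues of $\hat H$. For $\beta\gg1$ this is a deep double well. The pairs occupy two patches of angular width $\beta^{-1/2}$ around $\phi=0$ and $\phi=\pi$. The even and odd combinations of the patches are almost degenerate:
\beq
A_1\simeq\frac{16K}{\sqrt\pi}\,\beta^{3/2}e^{-2\beta},\qquad A_2\simeq2K\beta. \label{A1}
\eeq
The results for tilted dipoles below refer to Eqs.~(\ref{F}) and (\ref{M}) at large $\beta$ and any fixed $K$, unless stated otherwise.

{\it Zero temperature:}
We first recall what can be reached without a tilt. The estimate $1.12\Delta_0$ of Ref.~\cite{Lee} retains the angular momenta $l=0,1$. Adding $l=-1$, as in Shimahara's two-channel theory \cite{Sh00}, raises it to $1.27\Delta_0$ at the same couplings. In the dilute regime, however, even an infinite spacing gives only a small correction. With all partial waves included, $\beta=0$ and $k_Fr_*\ll1$ yield
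\beq
\ln(h_{c2}/\Delta_0)\simeq\pi^3k_Fr_*/135. \label{perp}
\eeq

The tilt changes this qualitatively. The choice ${\bf Q}=(2h/v_F)\hat y$ reduces the pair-breaking field on the patch at $\phi=0$ to $u\simeq h\phi^2/2\sim h/\beta$. Minimizing over all ${\bf Q}$, we obtain
\beq
h_{c2}(0)\simeq4\pi\beta T_c=4e^\gamma\beta\Delta_0\approx2.37\,\theta k_F\lambda\,\Delta_0. \label{hc2}
\eeq
The coefficient does not depend on the dipole strength. The largest value of the zero-field gap is only $e^{1/4}\Delta_0$, so $h_{c2}$ also diverges in units of the actual gap.

The two patches can be nested at the same time by giving them opposite pair momenta:
\beq
\Delta(\phi,{\bf R})=D(\phi)\,e^{iQy\,\sgn(\cos\phi)},\qquad Q=2h/v_F, \label{stripe}
\eeq
with $D(\pm\pi/2)=0$. In this stripe state the components that are even and odd under $k_y\to-k_y$ oscillate as $\cos Qy$ and $\sin Qy$. It is an extreme form of the nodeless state of Ref.~\cite{Zheng}, and the analog of the one-dimensional chiral spiral \cite{Thies}. We prove two statements about it, for any fixed $0<\epsilon<1$. Both hold at zero and at finite temperatures.

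First, for sufficiently large $\beta$, no uniform superfluid is the equilibrium state at $h\ge T_ce^{-(1-\epsilon)\beta}$. Whenever the best uniform state is superfluid, a state of the form (\ref{stripe}) has a lower free energy. The comparison includes gapless uniform states and arbitrary angular profiles. Hence
\beq
h_{c1}\le T_c\,e^{-(1-\epsilon)\beta}. \label{hc1}
\eeq

Second, let $E_0(T)<0$ be the minimum of $F$ at $h=0$. Every periodic state obeys $F\ge E_0$ at every $h$. At fixed $T<T_c$ the stripe state reaches this bound:
\beq
F_{\rm stripe}/E_0\to1\quad{\rm for}\quad h\le\beta^{1-\epsilon}T_c,\ \ \beta\to\infty. \label{opt}
\eeq
In this range the imbalance costs a vanishing fraction of the condensation energy. No triangular, square, or other lattice can improve on the stripe at leading order. We do not determine the structure of the FFLO state at $h\sim h_{c2}$.

{\it Finite temperature phase diagram:}
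At fixed $T<T_c$ the upper critical field remains proportional to $\beta$. With $Y=h_{c2}/4\pi\beta T$, it is determined by
\begin{align}
\ln\frac{T_c}{T}={}&\min_{z_0,z_1}\int\frac{dz\,e^{-z^2}}{\sqrt\pi}\,{\rm Re}\,\Psi\Big(\frac12+iY[(z-z_0)^2-z_1]\Big)\nonumber\\
&-\Psi(1/2). \label{line}
\end{align}
Close to $T_c$ this gives $1-T/T_c\simeq\frac72\zeta(3)[h_{c2}/h_{c2}(0)]^2$. Throughout the range $T_ce^{-(1-\epsilon)\beta}\le h<h_{c2}(T)$, a modulated state lies below the normal state and below all uniform states.

The tricritical point, where the instability moves to $Q\neq0$, is fixed by the small splitting (\ref{A1}):
\beq
1-\frac{T^*}{T_c}\simeq\frac{A_1}{4},\qquad h^*\simeq\pi T_c\sqrt{\frac{A_1}{7\zeta(3)}}. \label{tri}
\eeq
The FFLO state therefore fills the superfluid part of the $h$-$T$ plane, except for an exponentially thin strip along $h=0$.

A small tilt is not essential. At fixed $\theta$, the leading order of the semiclassical expansion in $1/\nu$ again gives Eqs.~(\ref{hc2}) and (\ref{line}), with
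\beq
\beta=k_F\lambda\sqrt{\frac{\sin\theta\,\sin(\theta/3)}{3\cos^3(2\theta/3)}}. \label{betatheta}
\eeq
For $\theta=30^\circ$ one finds $h_{c2}(0)\simeq1.33\,k_F\lambda\,\Delta_0$.

These results concern ratios to $T_c$. The coupling is $g\sim k_Fr_*/\pi\nu^2$, and $\beta\gtrsim3$ requires $\nu\gtrsim15$. The corresponding $T_c\propto e^{-1/g}$ is far below the reach of experiments. It is therefore useful to have a near-degeneracy of opposite parities at a smaller spacing.

{\it Antiparallel dipoles:}
Let $\theta=0$, with the dipoles of the two layers pointing in opposite directions, so that $V$ changes sign. This geometry was proposed for $p$-wave pairing of molecules \cite{Fedorov}, and bilayers of oppositely polarized magnetic atoms have been realized \cite{Du}. At $\nu\approx0.72$ the leading channel changes from $|l|=1$ to $|l|=2$. At the crossing $g\approx0.050\,k_Fr_*$, which is comparable with $k_Fr_*/\pi\nu^2\approx0.07\,k_Fr_*$ for parallel dipoles at $\nu=2.2$. In the limit $k_Fr_*\to0$ we find there
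\beq
h_{c2}(0)=e^{(9+\sqrt{1033})/24}\Delta_0\approx5.55\Delta_0,\qquad T^*=T_c. \label{anti}
\eeq
No uniform superfluid has a negative energy at $h>\Delta_0/\sqrt2$. The FFLO window at $T=0$ thus contains the interval from $0.71\Delta_0$ to $5.55\Delta_0$. In contrast to Eq.~(\ref{perp}), this enhancement survives at arbitrarily weak interaction.

{\it Conclusions:}
Within the mean-field model of Ref.~\cite{Lee}, a tilt of the dipoles turns a modest enhancement of the FFLO region into an unbounded one. We obtained the upper critical line and the tricritical point, bounded the lower critical field, and showed that a stripe state is asymptotically optimal over a parametrically wide range of fields. Antiparallel dipoles give a more than fivefold increase of $h_{c2}$ at $k_F\lambda<1$. The inlayer interaction, fluctuations, and the corrections at $k_Fr_*\sim1$ remain to be included before a comparison with experiment.

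\begin{thebibliography}{99}
\bibitem{FF} P. Fulde and R. A. Ferrell, Phys. Rev. {\bf 135}, A550 (1964).
\bibitem{LO} A. I. Larkin and Yu. N. Ovchinnikov, Sov. Phys. JETP {\bf 20}, 762 (1965).
\bibitem{Sh94} H. Shimahara, Phys. Rev. B {\bf 50}, 12760 (1994).
\bibitem{BR} H. Burkhardt and D. Rainer, Ann. Phys. (Leipzig) {\bf 506}, 181 (1994).
\bibitem{Sh97} H. Shimahara, J. Phys. Soc. Jpn. {\bf 66}, 541 (1997).
\bibitem{Matsuo} S. Matsuo, H. Shimahara, and K. Nagai, J. Phys. Soc. Jpn. {\bf 63}, 2499 (1994).
\bibitem{Sh00} H. Shimahara, arXiv:cond-mat/0003477.
\bibitem{Zheng} Z. Zheng and D. F. Agterberg, arXiv:1003.1152.
\bibitem{Suh} H. G. Suh {\it et al.}, arXiv:2301.11458.
\bibitem{Pikovski} A. Pikovski, M. Klawunn, G. V. Shlyapnikov, and L. Santos, Phys. Rev. Lett. {\bf 105}, 215302 (2010).
\bibitem{Baranov} M. A. Baranov, A. Micheli, S. Ronen, and P. Zoller, Phys. Rev. A {\bf 83}, 043602 (2011).
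\bibitem{Lee} H. Lee, S. I. Matveenko, D.-W. Wang, and G. V. Shlyapnikov, Phys. Rev. A {\bf 96}, 061602 (2017).
\bibitem{Mazloom} A. Mazloom and S. H. Abedinpour, arXiv:1704.01275.
\bibitem{Tiene} A. Tiene {\it et al.}, arXiv:2401.13228.
\bibitem{Midtgaard} J. M. Midtgaard and G. M. Bruun, arXiv:1805.11302.
\bibitem{Bruun} G. M. Bruun, C. Hainzl, and M. Laux, arXiv:1512.01849.
\bibitem{Varelogiannis} G. Varelogiannis, Phys. Rev. B {\bf 57}, 13743 (1998).
\bibitem{Yang} K. Yang and S. L. Sondhi, Phys. Rev. B {\bf 62}, 11778 (2000).
\bibitem{Thies} V. Sch\"on and M. Thies, Phys. Rev. D {\bf 62}, 096002 (2000).
\bibitem{Fedorov} A. K. Fedorov, S. I. Matveenko, V. I. Yudson, and G. V. Shlyapnikov, Sci. Rep. {\bf 6}, 27448 (2016).
\bibitem{Du} L. Du {\it et al.}, Science {\bf 384}, 546 (2024).
\bibitem{Kosztin} I. Kosztin, \v S. Kos, M. Stone, and A. J. Leggett, Phys. Rev. B {\bf 58}, 9365 (1998).
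\bibitem{DLMF} NIST Digital Library of Mathematical Functions, Sec.~28.8.
\bibitem{Agmon} S. Agmon, {\it Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations} (Princeton, 1982).
\end{thebibliography}

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}{\large\bf Supplemental Material}\end{center}

We first derive the free energy functional and several exact inequalities. We then expand the pairing kernel at large spacing and find the instability of the normal state. Next we prove Eqs.~(\ref{hc1}) and (\ref{opt}). The last part treats perpendicular dipoles. The symbols $C$ and $c$ denote positive constants that may depend on $K$ and $\epsilon$, but not on $\beta$, $h$, $T$, or ${\bf Q}$.

\section{Free energy functional}

Near the Fermi surface the Gor'kov equations separate into problems on straight lines parallel to ${\bf v}_F(\phi)$. With $\ell$ the coordinate along a line, the homogeneous equation is
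\beq
v_F\,\partial_\ell X=\begin{pmatrix}-\omega_n+ih&-i\Delta\\ i\Delta^*&\omega_n-ih\end{pmatrix}X. \label{ode}
\eeq
The logarithm of the fermion determinant per unit length is the growth rate $\Lambda_n/v_F$ of its solutions (see Ref.~\cite{Kosztin} for this approach). Summing over lines and frequencies gives
\[
F=\av{\Delta^*\hat G^{-1}\Delta}-4\pi T\sum_{n\ge0}\av{\Lambda_n-\omega_n}.
\]
We eliminate the frequency cutoff using the equation for $T_c$ and obtain Eq.~(\ref{F}). Channels whose eigenvalue of $\hat G$ is not close to $g$, including the repulsive ones, have $|A_j|\gtrsim1/g$. Their effect vanishes as $g\to0$.

The Hermitian part of the matrix in Eq.~(\ref{ode}) does not contain $h$, and its eigenvalues are $\pm(\omega_n^2+|\Delta|^2)^{1/2}$. The larger one bounds $v_F\partial_\ell\ln|X|$. Therefore
\beq
\av{\Lambda_n}\le\av{\sqrt{\omega_n^2+|\Delta|^2}}. \label{lyap}
\eeq
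The operator $\hat A$ is local in ${\bf R}$. By Eq.~(\ref{lyap}), $F$ is thus at least the average over ${\bf R}$ of the zero-field free energies of the uniform states $\Delta(\cdot,{\bf R})$. This proves that $F\ge E_0$ for all periodic states and all $h$.

Suppose that, for each $\phi$, the order parameter is a single plane wave of modulus $D(\phi)$. Then Eq.~(\ref{ode}) is solved by exponentials, and $F=\langle\Delta^*\hat A\Delta\rangle+\av{f(D,u)}$ with
\beq
f(D,u)=D^2\ln\frac{T}{T_c}+4\pi T\sum_{n\ge0}\left[\frac{D^2}{2\omega_n}+\omega_n-{\rm Re}\sqrt{(\omega_n+iu)^2+D^2}\right]. \label{f}
\eeq
We write $w(D,u)=\partial f/\partial D^2$. Equation (\ref{L}) is $\hat L=\hat A+w(0,u)$. At $T=0$,
\beq
w=\ln\frac{\big||u|+\sqrt{u^2-D^2}\big|}{\Delta_0},\qquad \partial_uf=2u-2\,\sgn(u)\,{\rm Re}\sqrt{u^2-D^2}, \label{T0}
\eeq
where the modulus in the logarithm equals $D$ for $|u|<D$. At $T>0$, $f(D,u)$ is the average of the zero-temperature function $f(D,u+\varepsilon)$ with the weight $-n_F'(\varepsilon)$, where $n_F$ is the Fermi function. This follows by applying the identity $T\ln(1+e^{-E/T})=-\int d\varepsilon\,n_F'(\varepsilon)\max(\varepsilon-E,0)$ to each quasiparticle.

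In units $T_c=1$, for $T\le1$ and $u\ge0$, we have
\begin{gather}
\ln\max(D,u)-C\le w\le\ln(1+D+u)+C, \label{wb}\\
\frac{c\,uD^2}{(1+D+u)^2}\le\partial_uf\le2\min(u,D). \label{ub}
\end{gather}
Equation (\ref{wb}) and the upper bound in Eq.~(\ref{ub}) follow by averaging Eq.~(\ref{T0}). For the bound $2u$, note that the subtracted term in $\partial_uf$ is odd and nondecreasing, so its average is nonnegative.

For the lower bound in Eq.~(\ref{ub}), write $\partial_uf=4\pi T\sum_{n\ge0}{\rm Im}\,[Z_n/(Z_n^2+D^2)^{1/2}]$ with $Z_n=\omega_n+iu$. Every term is nonnegative. For $\omega_n\ge4(u+D)$ the term equals
\[
\int_0^udu'\,{\rm Re}\,\frac{D^2}{[(\omega_n+iu')^2+D^2]^{3/2}}\ge\frac{uD^2}{2\omega_n^3},
\]
because the square bracket has modulus at most $17\omega_n^2/16$ and argument at most $2\arctan(1/4)$. Summing these terms gives the bound.

\section{Pairing kernel at large spacing}

Put $\tau=\phi-\phi'\in(-\pi,\pi]$, $\Phi=\phi-\tau/2$, and $s=2|\sin(\tau/2)|$. Then $\kappa=k_Fs$ and $\kappa_x/\kappa=\sgn(\tau)\cos\Phi$. With the measure $d\phi'/2\pi$, the kernel is
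\beq
G(\phi,\phi')=k_Fr_*\,W(\tau)\,[\cos\theta-i\,\sgn(\tau)\sin\theta\cos\Phi]^2,\qquad W=se^{-\nu s}. \label{G}
\eeq

\subsection{Small tilt}

For $\nu\gg1$ the weight $W$ is concentrated at $|\tau|\sim1/\nu$. Its normalized moments are $\overline{|\tau|}=2/\nu$ and $\overline{\tau^2}=6/\nu^2$, and the $s$-wave coupling at $\theta=0$ is $g_\perp=k_Fr_*/\pi\nu^2$. All three hold up to relative corrections $O(\nu^{-2})$.

We put $\theta=3\beta/\nu$ and expand $\Delta(\phi-\tau)$ and $\cos\Phi$ in $\tau$. Up to terms $O(\nu^{-4})$,
\begin{align}
\frac{\hat G}{g_\perp}&=1-\theta^2(1+\cos^2\phi)+\frac{3}{\nu^2}\partial_\phi^2+\frac{4i\theta}{\nu}\Big(\cos\phi\,\partial_\phi-\frac12\sin\phi\Big)\nonumber\\
&=1-\frac23\theta^2-\frac{3}{\nu^2}\left[-(\partial_\phi+2i\beta\cos\phi)^2+\beta^2\sin^2\phi\right]. \label{exp}
\end{align}
The substitution $\Delta\to e^{-2i\beta\sin\phi}\Delta$ turns the square bracket into $\hat H$ and leaves the other terms of $F$ unchanged. Inverting $\hat G$ gives Eq.~(\ref{M}), with $K=3/g_\perp\nu^2$.

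Harmonics with $l\sim\nu$ do not compete with these states. Their coupling is $g_\perp(1-b^2)/(1+b^2)^2$ with $b=l/\nu$, which is maximal only at $b=0$. Momenta away from the Fermi surface add terms of order $g^2$ to $\hat G$. These terms vary on the same scales of $l$ and $\theta$ as $\hat G$ itself. They renormalize $T_c$, but change $K$ and $\beta$ only by a relative amount $O(g)$, which vanishes in our limit.

The equation $\hat H\psi=e\psi$ is the Mathieu equation with the parameter $q=\beta^2/4$. Its standard asymptotics \cite{DLMF} are
\[
e_{2j},\,e_{2j+1}=(2j+1)\beta+O(1),\qquad e_1-e_0\simeq16\beta^{3/2}e^{-2\beta}/\sqrt\pi,
\]
which give Eq.~(\ref{A1}). The functions $\psi_\pm=(\psi_0\pm\psi_1)/\sqrt2$ are localized at $\phi=0$ and $\phi=\pi$, and their product is exponentially small. In terms of $z=\sqrt\beta\,\phi$, the weight $\psi_+^2d\phi/2\pi$ tends to $e^{-z^2}dz/\sqrt\pi$, with corrections of order $1/\beta$.

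At $T=h=0$ the gap equation is $\hat AD+D\ln(D/\Delta_0)=0$. Projecting it on $\psi_0$, with $D\propto e^{-z^2/2}$ on each patch, gives the peak value $e^{1/4}\Delta_0$.

\subsection{Finite tilt}

At fixed $\theta<\pi/4$ and $\nu\gg1$, the Fourier transform of Eq.~(\ref{G}) in $\tau$ is $g_\perp p(\Phi,l/\nu)$, where
\beq
p(\Phi,b)={\rm Re}\,\frac{(\cos\theta-i\sin\theta\cos\Phi)^2}{(1+ib)^2}=\frac{\cos^2\theta}{\cos^2\alpha}\cos^2\xi\,\cos(2\alpha+2\xi).
\eeq
Here $\tan\alpha=\tan\theta\cos\Phi$ and $\tan\xi=b$. The maximum over $\xi$ is at $\xi=-2\alpha/3$ and equals $\cos^2\theta\cos^3(2\alpha/3)/\cos^2\alpha$. This increases with $|\alpha|$, so $p$ has two equivalent maxima, at $\Phi=0$ and $\Phi=\pi$. With $c_\theta=\cos(2\theta/3)$, the expansion around the first one is
\beq
p\simeq c_\theta^3\left[1-3c_\theta^2\Big(b+\tan\frac{2\theta}{3}\Big)^2-\frac{\sin\theta\sin(\theta/3)}{c_\theta}\,\Phi^2\right].
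\eeq
Since $b=-i\partial_\phi/\nu$, each well is a harmonic oscillator $K(-\partial_\phi^2+\beta^2\phi^2)$, with $K=3\pi/c_\theta k_Fr_*$ and $\beta$ given by Eq.~(\ref{betatheta}). The two wells are mirror images, so their levels agree to all orders in $1/\nu$. The calculation of $h_{c2}$ below uses only this structure.

\section{Instability of the normal state}

\subsection{Projection on the two patches}

Let $q=v_FQ/2$ and $\bar h=\max(h,q)$, and write $w(0,u)=w(0,\bar h)+U(\phi)$. We have $w(0,u)=\ln[\max(|u|,T)/\Delta_0]+O(1)$. Hence $|U|\le|\ln|u/\bar h||+C$, and $\langle U^2\rangle\le C$ uniformly in $h$, ${\bf Q}$, and $T$.

A normalized function obeys $\max|\psi|^2\le C(1+\langle\psi^*\hat H\psi\rangle^{1/2})$. This has two consequences for $\hat A+U$. On the complement of the doublet $\psi_\pm$, the operator is at least $c\beta$. The matrix block that connects the doublet to its complement has a norm of at most $C\beta^{1/4}$. The higher levels therefore shift the lowest eigenvalue by $O(\beta^{-1/2})$.

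Within the doublet, $A_1$ and $\langle\psi_+U\psi_-\rangle$ are exponentially small. Up to $o(1)$, the lowest eigenvalue of $\hat L$ is thus the smaller of the two Gaussian averages $\av{w(0,u)}_\pm$. Reversing ${\bf Q}$ exchanges them, so it suffices to minimize $\av{w(0,u)}_+$.

The function $w(0,u)$ increases with $|u|$. Scaling $h$ and ${\bf Q}$ down together therefore preserves an instability, and the normal state is unstable at all $h<h_{c2}$.

\subsection{Zero temperature}

Here $w(0,u)=\ln|2u/\Delta_0|$ and $u=h-q\cos(\phi-\phi_Q)$. For $q\ge h$ we factorize
\[
|u|=2q\left|\sin\frac{\phi-\phi_1}{2}\,\sin\frac{\phi-\phi_2}{2}\right|,\qquad\phi_{1,2}=\phi_Q\pm\arccos\frac hq.
\]
The Gaussian weight is symmetric and decreasing. The average of the logarithm of each sine is therefore smallest when its zero is at $\phi=0$. The optimum is $q=h$, $\phi_Q=0$.

For $q<h$ we have $u\ge h\min[1,1-\cos(\phi-\phi_Q)]$. By the same argument, the average is not lower up to $o(1)$.

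At the optimum $2u\simeq hz^2/\beta$. Using $\pi^{-1/2}\int dz\,e^{-z^2}\ln z^2=\Psi(1/2)=-\gamma-\ln4$, we find
\beq
\min_{\bf Q}\av{w(0,u)}_+=\ln\frac{h}{4e^\gamma\beta\Delta_0}+o(1).
\eeq
This gives Eq.~(\ref{hc2}).

\subsection{Finite temperature}

Let $h\sim\beta T_c$. Unless $\phi_Q=O(\beta^{-1/2})$ and $q-h=O(h/\beta)$, one has $|u|\gg T_c$ on all but a vanishing part of the patch, and $\av{w}_+$ is large and positive. Inside this window,
\[
u\simeq\frac{h}{2\beta}\,[(z-z_0)^2-z_1],\qquad z_0=\sqrt\beta\,\phi_Q,\qquad z_1=\frac{2\beta(q-h)}{h}.
\]
Substitution into Eq.~(\ref{L}) gives Eq.~(\ref{line}).

For small $Y$ we use ${\rm Re}\,\Psi(\frac12+ix)-\Psi(\frac12)\simeq7\zeta(3)x^2$. The Gaussian variance of $(z-z_0)^2$ is $\frac12+2z_0^2$. The minimum in Eq.~(\ref{line}) is then $\frac72\zeta(3)Y^2$, as quoted in the main text.

\subsection{Tricritical point}

We expand $\hat L$ in ${\bf Q}=Q\hat y$ and use second-order perturbation theory around $\psi_0$. Setting the terms of order $Q^0$ and $Q^2$ to zero gives, for any $\beta$,
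\beq
\ln\frac{T_c}{T^*}={\rm Re}\,\Psi-\Psi(\tfrac12),\qquad
-\av{\psi_0^2\cos^2\phi}{\rm Re}\,\Psi''=2({\rm Im}\,\Psi')^2\sum_{j\ge1}\frac{|\av{\psi_j\psi_0\cos\phi}|^2}{A_j}.
\eeq
The omitted argument of $\Psi$ is $\frac12+ix$, with $x=h^*/2\pi T^*$. For $\beta\gg1$ the average on the left tends to $1$ and the sum tends to $1/A_1$. Also ${\rm Re}\,\Psi''\simeq-14\zeta(3)$ and ${\rm Im}\,\Psi'\simeq-14\zeta(3)x$. Hence $x^2\simeq A_1/28\zeta(3)$, which gives Eq.~(\ref{tri}). A momentum along $\hat x$ couples $\psi_0$ only to levels with $A_j\gtrsim K\beta$ and is not competitive.

\section{Stripe state}

In this section $T_c=1$, $T<1$, and $a(\phi)=1-|\cos\phi|$. A uniform state has $u=h$, whereas the stripe (\ref{stripe}) has $u=ha$. We denote by $F_h[D]$ the free energy of the uniform state $D$ in the field $h$.

By Eq.~(\ref{wb}), $f(D,h)\ge D^2(\ln h-C)$. Since $\hat A\ge0$, no uniform superfluid competes with the normal state when $h$ exceeds a constant $h_0$.

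\subsection{Localization of the best uniform state}

Let $e^{-\beta}\le h\le h_0$, and suppose that $F_h$ has a nonzero minimizer. Replacing it by its modulus does not increase $F_h$, so we take it to be $D(\phi)\ge0$. It satisfies
\beq
\hat AD+w(D,h)D=0. \label{EL}
\eeq
Equation (\ref{wb}) implies $f\ge D^2-C$. From $F_h[D]\le0$ and $e_0\le C\beta$ we then get $\langle D^2\rangle\le C$ and $\langle D'^2\rangle\le C\beta$, and hence $\max D\le C\beta^{1/4}$. Using Eq.~(\ref{wb}) again, $|w|\le C\beta$ for all amplitudes between $0$ and $\max D$.

We now apply Agmon's method \cite{Agmon}. Fix $0<\eta\le1/2$ and put $P=e^{(1-\eta)\beta a}$. We multiply Eq.~(\ref{EL}) by $P^2D/K$, average, and use $|a'|=|\sin\phi|$:
\beq
\av{[(PD)']^2}+\av{\left\{[1-(1-\eta)^2]\beta^2\sin^2\phi-e_0+w/K\right\}P^2D^2}=0.
\eeq
The curly bracket exceeds $\beta$ except where $\sin^2\phi\le C/\beta$. On that set it is at least $-C\beta$, and $P\le C$ because $a\le\sin^2\phi$. Therefore
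\beq
\av{e^{2(1-\eta)\beta a}D^2}\le C\av{D^2}. \label{agmon}
\eeq

The function $\chi=\min(1,|\cos\phi|/\eta)$ vanishes at $\phi=\pm\pi/2$, so $\chi D$ is an admissible profile in Eq.~(\ref{stripe}). Equation (\ref{EL}) gives
\[
F_h[\chi D]-F_h[D]=K\av{\chi'^2D^2}+\av{(1-\chi^2)wD^2}+\av{f(\chi D,h)-f(D,h)}.
\]
All three integrands vanish unless $a>1-\eta$, and each is bounded by $C\beta D^2$. By Eq.~(\ref{agmon}),
\beq
F_h[\chi D]-F_h[D]\le C\beta\,e^{-2(1-\eta)^2\beta}\av{D^2}. \label{cut}
\eeq

\subsection{Lower critical field}

The stripe with the profile $\chi D$ has the same value of $\langle\Delta^*\hat A\Delta\rangle$ as the uniform state $\chi D$. Its free energy is therefore lower than $F_h[\chi D]$ by $\av{f(\chi D,h)-f(\chi D,ha)}$. By Eq.~(\ref{ub}) the integrand is nonnegative.

Where $a\le1/2$ we have $\chi=1$. Integrating the lower bound in Eq.~(\ref{ub}) from $h/2$ to $h$ shows that the integrand there is at least $c\beta^{-1/2}h^2D^2$. By Eq.~(\ref{agmon}), this region carries at least half of $\langle D^2\rangle$ at large $\beta$. Together with Eq.~(\ref{cut}),
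\beq
F_{\rm stripe}-F_h[D]\le\left[C\beta\,e^{-2(1-\eta)^2\beta}-c\beta^{-1/2}h^2\right]\av{D^2}.
\eeq
Choose $\eta$ such that $(1-\eta)^2>1-\epsilon$. At large $\beta$ the right-hand side is negative for all $h\ge e^{-(1-\epsilon)\beta}$, uniformly in $T$. This proves Eq.~(\ref{hc1}).

\subsection{Comparison with all periodic states}

Fix $T<1$. For small $D$ one has $f(D,0)\le-c(T)D^2$. Since $\hat A\psi_0=0$, a trial state proportional to $\psi_0$ with a small fixed peak value gives
\beq
E_0\le-c(T)\beta^{-1/2}. \label{E0}
\eeq

Let $D$ be the uniform minimizer in the auxiliary field $h_1=e^{-\beta}$, and take $\eta=1/2$. The upper bound in Eq.~(\ref{ub}) gives $F_{h_1}[D]\le E_0+h_1^2$, so $D\neq0$. Equation (\ref{cut}) then yields
\[
F_0[\chi D]\le F_{h_1}[\chi D]\le E_0+C\beta e^{-\beta/2}.
\]
We use the profile $\chi D$ in the stripe at the actual field $h$. By Eq.~(\ref{ub}),
\[
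F_{\rm stripe}\le F_0[\chi D]+\av{\min(h^2a^2,\,2hD)}.
\]
The set $\beta a\le\ln^2\beta$ has a measure of at most $C\beta^{-1/2}\ln\beta$, and on it we use the first entry of the minimum. On the rest of the circle we use the second entry, together with Eq.~(\ref{agmon}) and the Cauchy-Schwarz inequality. The result is
\beq
0\le F_{\rm stripe}-E_0\le Ch^2\beta^{-5/2}\ln^5\beta+Ch\,e^{-\frac12\ln^2\beta}+C\beta e^{-\beta/2}.
\eeq
Dividing by $|E_0|$ and using Eq.~(\ref{E0}) proves Eq.~(\ref{opt}).

\section{Perpendicular dipoles}

For $\theta=0$ the operator $\hat A$ is diagonal in the basis $e^{il\phi}$. At $T=0$, with $t=v_FQ/2h$, the Fourier series of $\ln|2u/\Delta_0|$ gives
\[
L_{ll'}=[A_l+\ln(h/\Delta_0)]\delta_{ll'}-M_{l-l'}.
\]
For $n\neq0$ the coefficients are
\begin{align*}
t\le1:&\quad M_0=-\ln\big(1+\sqrt{1-t^2}\big),&M_n&=\frac{1}{|n|}\bigg(\frac{1-\sqrt{1-t^2}}{t}\bigg)^{|n|},\\
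t\ge1:&\quad M_0=-\ln t,&M_n&=\frac{\cos[n\arccos(1/t)]}{|n|}.
\end{align*}
Thus $M_0\le0$ and $|M_n|\le1/|n|$, with $M_0=0$ and $M_n=1/|n|$ at $t=1$. Replacing the components of a trial vector by their moduli shows that $t=1$ is optimal for any set of attractive channels. Hence
\beq
\ln\frac{h_{c2}}{\Delta_0}=\text{largest eigenvalue of }\ \frac{1-\delta_{ll'}}{|l-l'|}-A_l\delta_{ll'}. \label{toep}
\eeq

\subsection{Parallel dipoles}

Denote this eigenvalue by $E$. Keeping $l=0,1$ gives $E(E+A_1)=1$, as in Ref.~\cite{Lee}, and $e^E=1.12$ corresponds to $A_1\approx8.7$. Keeping $l=0,\pm1$ gives $E(E+A_1-\frac12)=2$, and the same $A_1$ yields $e^E\approx1.27$.

For $\nu\to\infty$ we have $A_l=Kl^2$. At $K\gg1$, second-order perturbation theory gives $E\simeq2\sum_{l\ge1}1/Kl^4=\pi^4/45K$, which is Eq.~(\ref{perp}).

\subsection{Antiparallel dipoles}

The couplings are $g_l=-k_Fr_*I_l$, with
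\beq
I_l=\frac1\pi\int_0^\pi d\tau\,W(\tau)\cos l\tau=(-1)^l\sum_{n\ge0}\frac{(n+1)(-\nu)^n}{\Gamma(\frac{n+3}{2}+l)\,\Gamma(\frac{n+3}{2}-l)}.
\eeq
The series follows by expanding $e^{-\nu s}$, and its first ten terms give
\[
\begin{array}{c|ccc}
\nu&-I_1&-I_2&-I_3\\ \hline
0.72&0.0510&0.0503&0.029\\
0.73&0.0488&0.0497&0.029
\end{array}
\]
Thus $g_1=g_2\approx0.050\,k_Fr_*$ at a point between these values of $\nu$. The $s$ wave is repulsive because $I_0>0$.

To bound the higher channels, note that $W'=(1-\nu s)e^{-\nu s}\cos(\tau/2)$. It decreases from $1$ to $0$ while $\nu s<1$. After that it is the product of two monotonic factors whose moduli are below $0.11$ and $1$. Its total variation is therefore below $1.3$. Two integrations by parts give $|I_l|<2.3/\pi l^2<0.046$ for $l\ge4$.

At the crossing, $A_{\pm1}=A_{\pm2}=0$, and all other $|A_l|$ diverge as $k_Fr_*\to0$. The top eigenvector in Eq.~(\ref{toep}) has positive components and is even in $l$. In the basis $\cos\phi$, $\cos2\phi$ the matrix and its largest eigenvalue are
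\beq
\begin{pmatrix}1/2&4/3\\4/3&1/4\end{pmatrix},\qquad E=\frac{9+\sqrt{1033}}{24}\approx1.714.
\eeq

At $T>0$ the term of $\hat L$ linear in $Q$ is $(v_FQ/4\pi T)\,{\rm Im}\,\Psi'(\frac12+ih/2\pi T)\cos\phi$. It is nonzero for every $h>0$, and $\cos\phi$ has the eigenvalues $\pm1/2$ in the degenerate subspace. The lowest eigenvalue of $\hat L$ therefore always decreases away from $Q=0$, so that $T^*=T_c$. This completes the derivation of Eq.~(\ref{anti}).

Finally, at $T=0$ the function $f(D,h)$ is nonnegative for all $D$ when $h\ge\Delta_0/\sqrt2$. This is the usual Clogston limit, and it follows by integrating Eq.~(\ref{T0}). Since it holds separately at each $\phi$, it excludes all uniform superfluids above this field.

\end{document}
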